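\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf Recovery of an embedded obstacle and its surrounding medium without low-wavenumber expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of identifying an obstacle and the unknown medium around it from acoustic far-field data with one incident direction and an interval of frequencies. H.~Liu and X.~Liu showed that these data determine the obstacle whatever the medium is, and that they determine the medium within a class of harmonic functions. We give a short proof of both theorems. The boundary integral equations and the four low-wavenumber expansions of the original proof are replaced by one elementary inequality, which holds in two and three dimensions and for sound-soft and sound-hard obstacles alike. It shows that the suitably normalised total field has a nonzero harmonic limit. Two side conditions in the original statements turn out to be unnecessary.
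\end{abstract}

\section{Introduction}

An obstacle hidden inside an unknown penetrable body is harder to identify by acoustic waves than one in free space, because the measured wave mixes the responses of the two. This article gives a short proof of the uniqueness theorems of H.~Liu and X.~Liu \cite{LL} for this problem.

The setting is the following. Let $n=2$ or $3$, and let $D\Subset\Omega$ be bounded Lipschitz domains in $\R^n$ whose exteriors $D^c:=\R^n\setminus\ov D$ and $\Omega^c:=\R^n\setminus\ov\Omega$ are connected. The obstacle is $D$. The medium is described by a complex function $V\in L^\infty(D^c)$ that vanishes outside $\Omega$ and has $\Im V\ge0$. A plane wave $u^i=e^{\ii kx\cdot d}$, with $k>0$ and $d\in\mathbb S^{n-1}$, produces the total field $u=u^i+u^s$ satisfying
\begin{equation}\label{eq:helm}
\begin{gathered}
\Delta u+k^2(1+V)u=0\ \text{ in }D^c,\qquad \mathcal B[u]=0\ \text{ on }\pa D,\\
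\lim_{|x|\to\infty}|x|^{(n-1)/2}\Big(\frac{\pa u^s}{\pa|x|}-\ii ku^s\Big)=0.
\end{gathered}
\end{equation}
Here $\mathcal B[u]=u$ for a sound-soft obstacle, and $\mathcal B[u]=\pa u/\pa\nu$ for a sound-hard one. This system has exactly one solution that is $H^1$ on bounded parts of $D^c$ \cite{KL,LSSZ}. The scattering amplitude $u^\infty$ is defined by
\[
u^s(x)=\gamma_n\frac{e^{\ii k|x|}}{|x|^{(n-1)/2}}\Big(u^\infty(\hat x,k,d)+O(|x|^{-1})\Big),\qquad \hat x=\frac{x}{|x|},\quad |x|\to\infty,
\]
where $\gamma_2=e^{\ii\pi/4}/\sqrt{8\pi k}$ and $\gamma_3=1/(4\pi)$. It is real analytic in $\hat x\in\mathbb S^{n-1}$ and in $k>0$ (cf.\ \cite{CK,Isa}). We take these standard facts about the forward problem as known, as does \cite{LL}. The inverse problem is to find $D$ and $V$ from $u^\infty(\cdot,\cdot,d)$ for a single $d$.

When $V=0$, uniqueness for a sound-soft obstacle is Schiffer's theorem \cite{LP,CK}, and Ramm \cite{Ramm} treated sound-hard Lipschitz obstacles. Schiffer's argument continues the equality of two fields from infinity up to the obstacles, which an unknown medium prevents. H\"ahner \cite{Hahner} overcame this for planar sound-soft obstacles by letting $k\to0$; he then used all incident directions to find the medium. Liu and Liu proved that one direction determines $D$ in both dimensions and for both boundary conditions \cite[Theorem 4.2]{LL}. They also proved that it determines $V$ if $V$ is harmonic in $\Omega\setminus\ov D$ and $\mathcal B[V]=0$ \cite[Theorem 4.3]{LL}. Their proof represents $u$ by three different combinations of layer and volume potentials, solves the resulting systems of integral equations, and expands the solutions to order $k^2$ in four separate cases. One of the expansions contains infinite series in $1/\ln k$. The same scheme was later applied to Maxwell's equations \cite{DLL}. More recently, a planar sound-soft obstacle and its surrounding potential were recovered from different data, namely the full Dirichlet-to-Neumann map \cite{LLO}. We know of no other proof of the two theorems of \cite{LL}.

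Our starting point is that the low-wavenumber limit need not be computed. \emph{Any} nonconstant harmonic function in $D^c$ that satisfies the boundary condition determines $D$. To produce one from the data, we subtract a suitable constant from $u$ and divide by the $L^2$ norm on an annulus surrounding the scatterer. The only work is to show that the quotients stay bounded in $H^1$ as $k\to0$, and one cut-off function does this. The normalisation takes care of the scales $1$, $1/|\ln k|$ and $k$, which otherwise split the proof into cases.

The passage to $k\to0$ is the idea of \cite{Hahner,LL}, the comparison of two obstacles is Schiffer's, and testing against the difference of two media is taken from \cite{LL}. Caccioppoli's inequality, reduction to free space by a cut-off as in Lax--Phillips theory, and normalising a sequence to obtain a nonzero limit are standard devices. Our contribution is the estimate in Theorem~\ref{thm:est} and its use in place of the integral equations and expansions.

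Section 2 fixes notation, and Section 3 proves the estimate. Section 4 deduces the two recovery theorems. Section 5 shows that the geometric admissibility condition which \cite{LL} imposes on sound-hard obstacles can be dropped.

\section{Preliminaries on weak solutions and volume potentials}

Let $(\wh D,\wh\Omega,\wh V)$ be a second scatterer, with total field $\wh u$. Write $B_r=\{|x|<r\}$. After a dilation, which only rescales $k$, we may assume that $\Omega,\wh\Omega\Subset B_1$. Put
\[
A:=B_2\setminus\ov{B_1},\qquad D^r:=B_r\setminus\ov D\quad(r\ge1).
\]
Each $D^r$ is a connected Lipschitz domain. Constants $C$ and $C_r$ may depend on the scatterer, but not on $k$ or on the number $c$ introduced below.

A \emph{test function} is a function $\varphi\in H^1(D^c)$ with bounded support, whose trace on $\pa D$ is zero if $D$ is sound-soft. The equation and boundary condition in \eqref{eq:helm} mean that $u\in H^1(D^r)$ for all $r$, that $u$ has zero trace in the sound-soft case, and that
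\begin{equation}\label{eq:weak}
\int_{D^c}\nabla u\cdot\nabla\varphi\,dx=k^2\int_{D^c}(1+V)u\varphi\,dx\quad\text{for all test functions }\varphi.
\end{equation}
A function with these properties for $k=0$ will be called a \emph{static field} of $D$. Thus a static field is harmonic in $D^c$ and satisfies the boundary condition. Nothing is required of it at infinity, and the notion does not involve $V$.

The radiating fundamental solution is $\Phi_k(x)=e^{\ii k|x|}/(4\pi|x|)$ for $n=3$ and $\Phi_k(x)=\frac{\ii}{4}H_0^{(1)}(k|x|)$ for $n=2$. Let $\Phi_0(x)$ be $1/(4\pi|x|)$ and $-\frac1{2\pi}\ln|x|$, respectively. Recall that $H_0^{(1)}(t)=O(|\ln t|)$ and $t\,(H_0^{(1)})'(t)\to2\ii/\pi$ as $t\to0$. Hence, in both dimensions,
\[
|\Phi_k(x)|\le C_r\big(|\ln k|+|\Phi_0(x)|\big),\qquad |\nabla\Phi_k(x)|\le C_r|x|^{1-n}
\]
for $|x|\le r$ and $0<k\le1/2$. Moreover $\nabla\Phi_k\to\nabla\Phi_0$ locally uniformly in $\R^n\setminus\{0\}$ as $k\to0$. For $f\in L^2(B_2)$, extended by zero, Young's inequality gives
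\begin{equation}\label{eq:young}
\|\Phi_k*f\|_{L^2(B_1)}\le C|\ln k|\,\|f\|_{L^2},\qquad
\|\nabla\Phi_k*f\|_{L^2(B_r)}\le C_r\|f\|_{L^2}.
\end{equation}
Finally, let $w\in C^\infty(\R^n)$ satisfy the radiation condition, and suppose that $f=-(\Delta+k^2)w$ has compact support. Then $w=\Phi_k*f$, by Green's formula \cite{CK}.

\section{A uniform estimate for the forward scattering problem}

The following estimate says that, at low wavenumber, the field is controlled everywhere by its size on the annulus $A$, where it is known from the data.

\begin{theorem}\label{thm:est}
There is $k_0>0$ with the following property. Let $u$ solve \eqref{eq:helm} with $0<k<k_0$. Let $c=0$ if $D$ is sound-soft, and let $c\in\C$ be arbitrary if $D$ is sound-hard. Then, for every $r\ge2$,
\begin{equation}\label{eq:est}
k(1+|c|)+\|u-c\|_{H^1(D^r)}\le C_r\|u-c\|_{L^2(A)}.
\end{equation}
\end{theorem}

\begin{proof}
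Put $v=u-c$ and $N=\|v\|_{L^2(A)}$. Fix a real $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$.

We first estimate $v$ near the scatterer. Take $\varphi=\eta^2\ov v$ in \eqref{eq:weak}. Since $\Re\,\nabla v\cdot\nabla(\eta^2\ov v)=|\nabla(\eta v)|^2-|v\nabla\eta|^2$, we get, with norms in $L^2(D^2)$,
\[
\|\nabla(\eta v)\|^2\le CN^2+Ck^2\big(\|\eta v\|+|c|\big)\|\eta v\|.
\]
As $\eta v$ vanishes on $\pa B_2$, Poincar\'e's inequality gives, for small $k$,
\begin{equation}\label{eq:inner}
\|\eta v\|_{H^1(D^2)}\le C(N+k^2|c|).
\end{equation}

Next we cut the scatterer out. The function $\wt u:=u-\eta^2v$ equals $u$ outside $B_2$ and equals $c$ in $D^1$. Extended by $c$ to $\ov D$, it is smooth in $\R^n$. Therefore
\begin{equation}\label{eq:rep}
\wt u=u^i+\Phi_k*f,
\end{equation}
where
\[
f:=-(\Delta+k^2)\wt u=4\eta\nabla\eta\cdot\nabla v+v\,\Delta(\eta^2)-k^2c\,\eta^2 .
\]
Put $F=\|f\|_{L^2}$. Since $\eta\nabla v=\nabla(\eta v)-v\nabla\eta$, \eqref{eq:inner} shows that $F\le C(N+k^2|c|)$.

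On $B_1$ the left side of \eqref{eq:rep} is the constant $c$, whereas $|u^i|=1$ and $|\nabla u^i|=k$. Applying \eqref{eq:young} on $B_1$ to \eqref{eq:rep} and to its gradient, we obtain
\begin{equation}\label{eq:lower}
\big||c|-1\big|\le C|\ln k|\,F,\qquad k\le CF.
\end{equation}
Thus $k(1+|c|)\le CF$, and so $F\le CN+CkF$. For small $k$ it follows that
\begin{equation}\label{eq:F}
F\le CN,\qquad k(1+|c|)\le CN.
\end{equation}

Now write $v=\eta^2v+(\wt u-c)$. By \eqref{eq:inner} and \eqref{eq:F}, the first term has $H^1$ norm at most $CN$. The second vanishes on $B_1$, and by \eqref{eq:rep} and \eqref{eq:young} its gradient has $L^2(B_r)$ norm at most $C_r(k+F)\le C_rN$. Poincar\'e's inequality in $B_r$ now gives \eqref{eq:est}.
\end{proof}

\section{Unique recovery results}

Our hypothesis on the data is that, for one fixed $d$ and some nonempty open set $\Sigma\times\zeta\subset\mathbb S^{n-1}\times\R_+$,
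\begin{equation}\label{eq:data}
u^\infty(\hat x,k,d)=\wh u^\infty(\hat x,k,d)\quad\text{for }(\hat x,k)\in\Sigma\times\zeta.
\end{equation}
By analyticity, equality then holds for all $\hat x$ and $k$. By Rellich's lemma \cite{CK}, a radiating solution of the Helmholtz equation in a connected exterior domain is determined by its scattering amplitude. So \eqref{eq:data} implies that, for every $k>0$,
\begin{equation}\label{eq:near}
u=\wh u\quad\text{in the unbounded component of }\Omega^c\cap\wh\Omega^c,
\end{equation}
and in particular in $A$.

\subsection{Low-wavenumber limits}

Fix a sequence of wavenumbers $k_j\to0$, and write $u_j$ and $\wh u_j$ for the corresponding total fields.

\begin{lemma}\label{lem:limit}
Let $c_j\in\C$, with $c_j=0$ if $D$ is sound-soft, and put
\[
N_j=\|u_j-c_j\|_{L^2(A)},\qquad h_j=(u_j-c_j)/N_j .
\]
Then a subsequence of $(h_j)$ converges, in $L^2(D^r)$ for every $r$, to a static field $h$ of $D$ with $\|h\|_{L^2(A)}=1$.
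\end{lemma}

\begin{proof}
For large $j$, Theorem~\ref{thm:est} shows that $N_j>0$, that $k_j|c_j|\le CN_j$, and that $h_j$ is bounded in every $H^1(D^r)$. By the compact embedding of $H^1$ in $L^2$, a diagonal subsequence converges to some $h$, weakly in $H^1(D^r)$ and strongly in $L^2(D^r)$ for every $r$. The norm on $A$ passes to the limit, and so does the zero trace in the sound-soft case. For each test function $\varphi$,
\[
\int_{D^c}\nabla h_j\cdot\nabla\varphi\,dx=k_j^2\int_{D^c}(1+V)\Big(h_j+\frac{c_j}{N_j}\Big)\varphi\,dx=O(k_j),
\]
so $h$ is a static field.
\end{proof}

\subsection{Recovery of the obstacle}

We can now prove the main theorem of \cite{LL}. The two media are arbitrary.

\begin{theorem}\label{thm:obstacle}
Suppose that $D$ and $\wh D$ are both sound-soft or both sound-hard, and that \eqref{eq:data} holds. Then $D=\wh D$.
\end{theorem}

\begin{proof}
Let $c_j=0$ in the sound-soft case, and let $c_j$ be the mean of $u_j$ over $A$ in the sound-hard case. By \eqref{eq:near}, the numbers $c_j$ and $N_j$ are the same for both scatterers. Applying Lemma~\ref{lem:limit} to each in turn, we obtain static fields $h$ of $D$ and $\wh h$ of $\wh D$ that agree on $A$. Neither is constant, since each has norm one on $A$ and has either zero trace or zero mean on $A$. Harmonic functions are analytic, so $h=\wh h$ throughout the unbounded component $G$ of $D^c\cap\wh D^c$.

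Suppose that $D\ne\wh D$. Exchanging the scatterers if necessary, we have $G\ne D^c$. Since $D^c$ is connected, the set $\Gamma:=D^c\cap\pa G$ is nonempty, and it lies in $\pa\wh D$. Hence the bounded open set
\[
D^*:=D^c\setminus\ov G
\]
is nonempty: it contains the points of $\wh D$ near a point of $\Gamma$. Its boundary lies in $\pa D\cup\Gamma$. We show that $\nabla h=0$ on a nonempty open subset of $D^*$. By analyticity $h$ is then constant in $D^c$, a contradiction.

\smallskip\noindent{\bf Sound-soft case.}
Lipschitz domains satisfy the exterior cone condition, so $h$ and $\wh h$ attain their zero boundary values continuously \cite[Theorem 8.27]{GT}. Thus $h=0$ on $\pa D$ and $h=\wh h=0$ on $\Gamma$. The maximum principle gives $h=0$ in $D^*$.

\smallskip\noindent{\bf Sound-hard case.}
Here $\pa h/\pa\nu=0$ on $\pa D$ and $\pa h/\pa\nu=\pa\wh h/\pa\nu=0$ on $\Gamma$. So $\int|\nabla h|^2\,dx=0$ over any component of $D^*$ in which the divergence theorem applies. In \cite{LL} the existence of such a component, for one of the two orderings of the obstacles, is a hypothesis, called \emph{admissibility}. Under that hypothesis the proof ends here. Without it, Lemma~\ref{lem:hard} below gives $\nabla h=0$ in $D^*$.
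\end{proof}

\subsection{Recovery of the medium}

For the medium we need one more property of the limit.

\begin{lemma}\label{lem:sign}
If all $c_j$ are zero in Lemma~\ref{lem:limit}, then one of the functions $\pm\Re h$, $\pm\Im h$ is positive throughout $D^c$.
\end{lemma}

\begin{proof}
Let $f_j$ be the function $f$ in \eqref{eq:rep} for $u_j$. By \eqref{eq:F}, we may assume that $f_j/N_j$ converges weakly in $L^2(B_2)$ to some $g$. By \eqref{eq:lower} and \eqref{eq:F}, $1\le C|\ln k_j|N_j$, so $k_j/N_j\to0$. Dividing the gradient of \eqref{eq:rep} by $N_j$ and passing to the limit, we find that $\nabla h=\nabla\Phi_0*g$ for $|x|>2$. Hence there are constants $a,b\in\C$ with
\[
h(x)=a+b\,\Phi_0(x)+o(1)\quad\text{as }|x|\to\infty.
\]
We can therefore choose $p\not\equiv0$ among $\pm\Re h$, $\pm\Im h$ so that $p$ has a limit in $[0,+\infty]$ at infinity. For $\eps>0$, the function $\varphi=\min(p+\eps,0)$ is then a test function, and
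\[
\int_{D^c}|\nabla\varphi|^2\,dx=\int_{D^c}\nabla p\cdot\nabla\varphi\,dx=0 .
\]
So $\varphi=0$ for every $\eps$, that is, $p\ge0$. The strong maximum principle gives $p>0$.
\end{proof}

In the next theorem the boundary condition on $q$ has the usual weak meaning: $q$ is $H^1$ near $\pa D$, has zero trace in the sound-soft case, and satisfies $\int\nabla q\cdot\nabla\varphi\,dx=0$ for test functions that vanish outside a compact subset of $\Omega$.

\begin{theorem}\label{thm:medium}
Let $V$ and $\wh V$ be two media in $\Omega\setminus\ov D$ surrounding the same sound-soft or sound-hard obstacle $D$, and suppose that \eqref{eq:data} holds. If $q:=V-\wh V$ is harmonic in $\Omega\setminus\ov D$ and $\mathcal B[q]=0$ on $\pa D$, then $V=\wh V$.
\end{theorem}

\begin{proof}
The difference $w=u_j-\wh u_j$ satisfies the boundary condition on $\pa D$, and by \eqref{eq:near} it vanishes in $\Omega^c$. Green's formula therefore gives
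\begin{equation}\label{eq:green}
\int_{\Omega\setminus\ov D}\ov q\,\Delta w\,dx=0 .
\end{equation}
To justify this, take $\psi\in C_c^\infty(\Omega)$ equal to one near $\ov D$. For $\psi w$ in place of $w$, the weak boundary conditions show that the integral equals $-\int\nabla\ov q\cdot\nabla(\psi w)\,dx=0$. The remainder $(1-\psi)w$ is in $H^2(\R^n)$ by interior regularity, and it vanishes outside the Lipschitz set $\Omega\setminus\ov D$. It thus belongs to $H_0^2(\Omega\setminus\ov D)$ \cite[Chapter 3]{McLean}, so its Laplacian is orthogonal to every harmonic function in $L^2(\Omega\setminus\ov D)$.

By the Helmholtz equations, \eqref{eq:green} says that
\[
\int_{\Omega\setminus\ov D}\ov q\,\big[(1+V)u_j-(1+\wh V)\wh u_j\big]\,dx=0 .
\]
Apply Lemma~\ref{lem:limit} with $c_j=0$ to both scatterers. The numbers $N_j$ are the same for both. The two limits are harmonic in $D^c$ and agree on $A$, so they are the same function $h$. Dividing the last identity by $N_j$ and passing to the limit, we get
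\[
\int_{\Omega\setminus\ov D}|q|^2h\,dx=0 .
\]
Taking real and imaginary parts and using Lemma~\ref{lem:sign}, we conclude that $q=0$.
\end{proof}

Theorem~\ref{thm:medium} contains \cite[Theorem 4.3]{LL}, where $V$ and $\wh V$ are each assumed to be harmonic and to satisfy the boundary condition. For a planar sound-soft obstacle, that theorem has a further hypothesis, written $L\circ A(1)\ne1$ in the notation of \cite{LL}. It asks that the unnormalised limit of $u$ be nonzero at infinity. That limit is a bounded harmonic function in a planar exterior domain with zero boundary values, so it in fact vanishes identically. Dividing by $N_j$ before passing to the limit avoids this degeneracy.

\section{The admissibility condition and discussion}

The set $D^*$ need not be Lipschitz, which is why \cite{LL} assumes admissibility. This section serves only to remove that assumption. Green's formula on such sets has been justified through the theory of sets of finite perimeter in \cite{Ramm}, where nontangential limits are also used, and for smooth planar obstacles in \cite{LLO}. We use a cut-off instead.

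We need the following classical regularity theorem \cite{JK,Verchota}; see \cite{Mitrea} for disconnected boundaries. \emph{Let $O$ be a bounded Lipschitz domain, and let $h\in H^1(O)$ be harmonic with weak normal derivative $g\in L^2(\pa O)$. Then the nontangential maximal function $(\nabla h)^*$ belongs to $L^2(\pa O)$, and for almost every $z\in\pa O$ one has $\nu(z)\cdot\nabla h(x)\to g(z)$ as $x\to z$ nontangentially.}

\begin{lemma}\label{lem:hard}
Let $h$ and $\wh h$ be static fields of sound-hard obstacles $D$ and $\wh D$ that agree in the unbounded component $G$ of $D^c\cap\wh D^c$. Then $\nabla h=0$ in $D^*=D^c\setminus\ov G$.
\end{lemma}

\begin{proof}
We may assume that $h$ and $\wh h$ are real. Let $\rho$ and $\wh\rho$ be the distances to $D$ and $\wh D$. We first check that
\begin{equation}\label{eq:flux}
I_\eps:=\frac1\eps\int_{\{0<\rho<\eps\}}|\nabla h\cdot\nabla\rho|\,dx\to0\quad\text{as }\eps\to0 .
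\end{equation}
Cover $\pa D$ by finitely many charts in which $D^c$ lies above a Lipschitz graph. In each chart, the points of the layer have the form $x=z+te_n$ with $z\in\pa D$ and $0<t<C\eps$. Wherever $\nabla\rho(x)$ exists, it is the unit vector pointing to $x$ from the nearest point of $\pa D$. So it tends to $\nu(z)$ as $t\to0$ whenever the graph is differentiable at $z$, which is the case for almost every $z$. By the regularity theorem with $O=D^2$, the integrand at $z+te_n$ is bounded by $(\nabla h)^*(z)$ and tends to zero with $t$, for almost every $z$. Averaging in $t$ and using dominated convergence in $z$ gives \eqref{eq:flux}. The same holds for the quantity $\wh I_\eps$ formed from $\wh h$ and $\wh\rho$.

Let $\theta=\min(1,\rho/\eps,\wh\rho/\eps)$ in $G$ and $\theta=0$ elsewhere. This function is Lipschitz, because $\pa G\subset\pa D\cup\pa\wh D$, and it equals one near infinity. So $(1-\theta)\arctan h$ is a test function. Using it in the equation for $h$, and recalling that $h=\wh h$ in $G$, we obtain
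\begin{align*}
\int_{D^*}\frac{|\nabla h|^2}{1+h^2}\,dx
&\le\int_{D^c}(1-\theta)\frac{|\nabla h|^2}{1+h^2}\,dx\\
&=\int_G(\arctan h)\,\nabla h\cdot\nabla\theta\,dx\le\frac\pi2\big(I_\eps+\wh I_\eps\big).
\end{align*}
The right side tends to zero with $\eps$.
\end{proof}

We close with a remark on the data. Analyticity in $k$ was used only to pass from the interval $\zeta$ to small wavenumbers. Theorems~\ref{thm:obstacle} and~\ref{thm:medium} therefore remain true if the scattering amplitudes agree on $\Sigma$ merely along some sequence $k_j\to0$. On the other hand, the method is aimed at uniqueness, and it does not produce the explicit expansion coefficients computed in \cite{LL}.

\end{document}
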